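\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fL}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title[The entropy formula for groups with rapid decay]
{A short proof of the entropy formula for stationary actions of groups with rapid decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group with the property of rapid decay, and let $\mu$ be a non-degenerate probability measure on $G$ of finite entropy and finite logarithmic moment. Anderson-Sackaney, de Laat, Samei and Wiersma proved that a stationary space whose Koopman representation is weakly contained in the regular representation has Furstenberg entropy equal to the Avez entropy of $\mu$, and they expressed this number through the Harish-Chandra function. We give a one-page proof, with an explicit error term, that uses only Jensen's inequality and dominated convergence.

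The same estimates give their other two main theorems under weaker hypotheses. The description of amenable stationary actions as measure-preserving extensions of the Poisson boundary holds without finite entropy, and the convolution entropy equals the Avez entropy under a logarithmic moment in place of a power moment.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix a countable group $G$ and a probability measure $\mu$ on it. The Avez entropy
\[
h(G,\mu)=\lim_{n\to\infty}\frac1n H(G,\mu^{*n})
\]
is the growth rate of the Shannon entropy of the $\mu$-random walk. The Furstenberg entropy $h_\mu(X,\xi)$ of a $(G,\mu)$-stationary space measures how far $\xi$ is from being invariant. Kaimanovich and Vershik \cite{KV} showed that, when $\mu$ has finite entropy, the second quantity is at most the first, with equality for the Poisson boundary.

For groups with the property of rapid decay (property RD), Anderson-Sackaney, de Laat, Samei and Wiersma found that equality is forced by a condition on the Koopman representation $\pi_X$. In their theorem, $\Xi_X(s)=\la\pi_X(s)1,1\ra$ is the Harish-Chandra function; all terms are defined in Section \ref{sec:prelim}.

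\begin{thm}[{\cite[Theorem 1.1]{ALSW1}}] \label{T:main}
Suppose that $G$ has property RD with respect to a length function $\fL$, and that $\mu$ is non-degenerate and has finite entropy and finite $\log(1+\fL)$-moment. If $(X,\xi)$ is a $(G,\mu)$-stationary space and $\pi_X$ is weakly contained in the left-regular representation $\lambda_G$, then
\[
h_\mu(X,\xi)=h(G,\mu)=-2\lim_{n\to\infty}\frac1n\sum_{s\in G}\mu^{*n}(s)\log\Xi_X(s).
\]
\end{thm}

The purpose of this article is to give a simpler proof. The argument in \cite{ALSW1} has three steps. First, a dual form of property RD and Gibbs' inequality bound $H(G,\mu^{*n})$ in terms of $\Xi_X$, up to an error. Second, Jensen's inequality and the Kaimanovich--Vershik bound bring in $h_\mu(X,\xi)$. Third, the error is shown to be $o(n)$, which says that the Lyapunov exponent of the weight $1+\fL$ vanishes. Most of the work lies in the third step \cite[Theorems 3.6, 3.7 and Appendix A]{ALSW1}. It requires a modified theorem of de la Vall\'ee Poussin, an analysis of the convex function that this produces, the construction of a new subadditive function on $G$, and a truncation. The later proofs that we know of take the same route: the extension to locally compact groups relies on the same de la Vall\'ee Poussin argument \cite[Section 3.1]{ALSW2}, and the noncommutative version in \cite{JLS} follows \cite{ALSW1} as well.

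We keep this outline, which is due to \cite{ALSW1}, but replace all of the constructions in the third step by the inequality
\begin{equation} \label{eq:rescale}
1+\fL(s_1\cdots s_n)\leq n\prod_{i=1}^n\Big(1+\frac{\fL(s_i)}{n}\Big).
\end{equation}
Dividing the length function by $n$ costs only $\log n$ in total, and it makes the cost of each increment tend to zero. The first two steps also become shorter. We apply the definition of property RD to one test function, and we use a pointwise bound on the Radon--Nikodym cocycle. The resulting proof, in Section \ref{sec:main}, quotes no theorem on random walks or boundaries.

In Sections \ref{sec:amenable} and \ref{sec:convolution}, we deduce the other two main results of \cite{ALSW1}, each with a weaker hypothesis. The first is \cite[Theorem 1.2]{ALSW1}, where finite entropy is assumed throughout.

\begin{thm} \label{T:amenable}
Suppose that $G$ has property RD with respect to $\fL$, and that $\mu$ is non-degenerate and has finite $\log(1+\fL)$-moment. For a $(G,\mu)$-stationary space $(X,\xi)$, the following conditions are equivalent:
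\begin{enumerate}[(i)]
\item $(X,\xi)$ is a measure-preserving extension of the Poisson boundary;
\item $G\curvearrowright(X,\xi)$ is amenable in Zimmer's sense;
\item $\pi_X$ is weakly contained in $\lambda_G$.
\end{enumerate}
If $\mu$ has finite entropy, they are also equivalent to
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item $h_\mu(X,\xi)=h(G,\mu)$.
\end{enumerate}
\end{thm}

It follows that a finite logarithmic moment alone suffices to identify the Poisson boundary of a hyperbolic group with its Gromov boundary (Corollary \ref{C:hyperbolic}). We have not found this statement in the literature. Kaimanovich \cite{Kai} assumed both finite entropy and finite logarithmic moment, and Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} showed that finite entropy alone is enough. Forghani and Tiozzo \cite{FT} showed that either condition is enough for free semigroups. Some hypothesis is necessary, even for free groups \cite{CF}.

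The last result concerns the spectral radius $r_q(\mu)$ of convolution by $\mu$ on $\ell^q(G)$. In \cite[Theorem 1.4]{ALSW1} it is proved by complex interpolation, assuming a finite $\alpha$-moment for some $\alpha>0$; see \cite{Yao} for homogeneous spaces. Our proof uses H\"older's inequality instead.

\begin{thm} \label{T:convolution}
Suppose that $G$ has property RD with respect to $\fL$, and that $\mu$ has finite entropy and finite $\log(1+\fL)$-moment. Then, with $\frac1p+\frac1q=1$, the convolution entropy $c(G,\mu):=\lim_{p\to\infty}-p\log r_q(\mu)$ exists and equals $h(G,\mu)$.
\end{thm}

\section{Preliminaries} \label{sec:prelim}

\subsection{Entropy of random walks}
A sum weighted by a probability measure $\nu$ on $G$ is always taken over $\supp\nu$. The \textbf{Shannon entropy} of $\nu$ is $H(G,\nu)=-\sum_s\nu(s)\log\nu(s)$. If $H(G,\mu)<\infty$, then $n\mapsto H(G,\mu^{*n})$ is finite and subadditive, so the limit defining $h(G,\mu)$ exists. We call $\mu$ \textbf{non-degenerate} if every $s\in G$ lies in $\supp\mu^{*n}$ for some $n\geq1$. For $\fL\colon G\to[0,\infty)$, we put
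\[
\Lambda_n:=\sum_s\mu^{*n}(s)\log(1+\fL(s)).
\]
Finite $\log(1+\fL)$-moment means that $\Lambda_1<\infty$.

\subsection{Stationary spaces}
Let $\mu$ be non-degenerate. A \textbf{$(G,\mu)$-stationary space} is a standard probability space $(X,\xi)$ with a measurable $G$-action such that $\xi=\sum_s\mu(s)\,s\xi$. Iterating this identity gives $\mu^{*n}(s)\,s\xi\leq\xi$ for all $s$ and $n$. Hence all translates of $\xi$ are equivalent, and the cocycle
\[
\rho_X(s,x):=\frac{d(s^{-1}\xi)}{d\xi}(x),\qquad \rho_X(st,x)=\rho_X(s,tx)\,\rho_X(t,x),
\]
satisfies
\begin{equation} \label{eq:harnack}
\mu^{*n}(s)\leq\rho_X(s,x)\leq 1/\mu^{*m}(s^{-1})\qquad\text{for all $n,m$ and a.e.\ $x$}.
\end{equation}
In particular, $\log\rho_X(s,\cdot)$ is essentially bounded for each $s$. The \textbf{Koopman representation} on $L^2(X,\xi)$ is given by $[\pi_X(s)f](x)=\rho_X(s^{-1},x)^{1/2}f(s^{-1}x)$. We write
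\[
\Xi_X(s):=\la\pi_X(s)1,1\ra=\int_X\rho_X(s,x)^{1/2}\,d\xi(x),\qquad
D_X(s):=-\int_X\log\rho_X(s,x)\,d\xi(x).
\]
The \textbf{Furstenberg entropy} is $h_\mu(X,\xi):=\sum_s\mu(s)D_X(s)$.

\subsection{Groups with rapid decay}
A \textbf{length function} is a map $\fL\colon G\to[0,\infty)$ that vanishes at the identity, is invariant under inversion, and is subadditive: $\fL(st)\leq\fL(s)+\fL(t)$.

\begin{defn}
The group $G$ has \textbf{property RD} with respect to $\fL$ if there are constants $C,d\geq1$ such that, with $\om:=(1+\fL)^d$, we have $\|\lambda_G(f)\|\leq C\|f\om\|_2$ for all finitely supported $f\colon G\to\mathbb{C}$.
\end{defn}

Whenever property RD is assumed, $C$, $d$ and $\om$ have this meaning. A unitary representation $\pi$ is \textbf{weakly contained} in $\lambda_G$ if $\|\pi(f)\|\leq\|\lambda_G(f)\|$ for all finitely supported $f$. Let $\pi$ be such a representation, let $u,v$ be unit vectors for which $\varphi(s):=\la\pi(s)u,v\ra$ is non-negative, and let $\nu$ be a probability measure on $G$. Taking $f=1_F\sqrt{\nu}/\om$ and letting the finite set $F$ increase to $G$, we obtain
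\begin{equation} \label{eq:test}
\sum_s\frac{\sqrt{\nu(s)}\,\varphi(s)}{\om(s)}\leq C.
\end{equation}
This is our only use of property RD.

\section{Lyapunov exponent and Furstenberg entropy} \label{sec:main}

\subsection{Vanishing of the Lyapunov exponent}
The last assertion of the following lemma is \cite[Theorem 3.7]{ALSW1}. Its almost sure counterpart is classical and is used in Kaimanovich's strip criterion \cite{Kai}.

\begin{lem} \label{L:lyapunov}
If $\fL\colon G\to[0,\infty)$ is subadditive and $\mu$ has finite $\log(1+\fL)$-moment, then
\[
0\leq\frac{\Lambda_n}{n}\leq\frac{\log n}{n}+\sum_s\mu(s)\log\Big(1+\frac{\fL(s)}{n}\Big).
\]
In particular, $\Lambda_n/n\to0$.
\end{lem}

\begin{proof}
We have $1+\fL(s_1\cdots s_n)\leq n\big(1+\sum_i\fL(s_i)/n\big)$, and expanding the product in \eqref{eq:rescale} shows that \eqref{eq:rescale} holds. Take logarithms there and average over independent $s_1,\dots,s_n$ of law $\mu$ to get the stated bound. The sum in it tends to $0$ by dominated convergence, with dominating function $\log(1+\fL)$.
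\end{proof}

\subsection{The entropy formula}
Let $\mu$ be non-degenerate, and let $(X,\xi)$ be a $(G,\mu)$-stationary space. The next lemma is standard (compare \cite{KV,Nevo}); we include the proof.

\begin{lem} \label{L:standard}
For all $n\geq1$ and $s\in\supp\mu^{*n}$,
\begin{equation} \label{eq:sandwich}
0\leq-2\log\Xi_X(s)\leq D_X(s)\leq-\log\mu^{*n}(s).
\end{equation}
Moreover, $\sum_s\mu^{*n}(s)D_X(s)=n\,h_\mu(X,\xi)$.
\end{lem}

\begin{proof}
The three inequalities follow from $\Xi_X\leq1$, Jensen's inequality and \eqref{eq:harnack}, respectively. By the cocycle relation, $D_X(st)-D_X(t)=-\int\log\rho_X(s,\cdot)\,d(t\xi)$, which is bounded in $t$. Stationarity therefore gives
\begin{equation} \label{eq:additive}
\sum_t\mu(t)\big(D_X(st)-D_X(t)\big)=D_X(s)\qquad\text{for all } s\in G.
\end{equation}
Add $\sum_t\mu(t)D_X(t)\in[0,\infty]$ to both sides and average over $s$ with respect to $\mu^{*n}$. The last assertion follows by induction on $n$.
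\end{proof}

\begin{prop} \label{P:key}
Suppose that $G$ has property RD with respect to $\fL$, that $\mu$ has finite $\log(1+\fL)$-moment, and that $\pi_X$ is weakly contained in $\lambda_G$. Then
\[
\sum_s\mu^{*n}(s)\log\frac{\Xi_X(s)^2}{\mu^{*n}(s)}\leq2\log C+2d\,\Lambda_n\qquad\text{for all } n\geq1.
\]
\end{prop}

\begin{proof}
Put $\nu=\mu^{*n}$. The terms on the left are non-negative by \eqref{eq:sandwich}, and $\sum_s\nu(s)\log\om(s)=d\Lambda_n$ is finite. By Jensen's inequality and \eqref{eq:test},
\[
\sum_s\nu(s)\log\frac{\Xi_X(s)}{\sqrt{\nu(s)}\,\om(s)}\leq\log\sum_s\frac{\sqrt{\nu(s)}\,\Xi_X(s)}{\om(s)}\leq\log C.
\]
Add $d\Lambda_n$ and multiply by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Average \eqref{eq:sandwich} with respect to $\mu^{*n}$. Since $H(G,\mu^{*n})$ is finite, Lemma \ref{L:standard} and Proposition \ref{P:key} give
\begin{equation} \label{eq:chain}
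\begin{split}
0\leq H(G,\mu^{*n})-n\,h_\mu(X,\xi)
&\leq H(G,\mu^{*n})+2\sum_s\mu^{*n}(s)\log\Xi_X(s)\\
&\leq2\log C+2d\,\Lambda_n.
\end{split}
\end{equation}
Divide by $n$ and let $n\to\infty$. The right-hand side tends to $0$ by Lemma \ref{L:lyapunov}, and both equalities follow.
\end{proof}

\begin{rem}
If in addition $M:=\sum_s\mu(s)\fL(s)$ is finite, then Lemma \ref{L:lyapunov} gives $\Lambda_n\leq\log n+M$. So \eqref{eq:chain} shows that both $H(G,\mu^{*n})$ and $-2\sum_s\mu^{*n}(s)\log\Xi_X(s)$ are within $2d\log n+2dM+2\log C$ of $n\,h(G,\mu)$.
\end{rem}

\section{Poisson boundaries and amenable actions} \label{sec:amenable}

Throughout this section, $\mu$ is non-degenerate and $(X,\xi)$ is a $(G,\mu)$-stationary space. The \textbf{Poisson boundary} $(\Pi,\nu_\infty)$ is a stationary space with the following two properties, which go back to Furstenberg \cite{Fur}; see \cite[Section 2]{BS}.
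\begin{enumerate}[(a)]
\item If $f\in L^\infty(\Pi,\nu_\infty)$ and $\int f\,d(s\nu_\infty)=0$ for all $s\in G$, then $f=0$.
\item There is a measurable map $b\mapsto\xi_b$ from $\Pi$ to the probability measures on $X$ such that $\xi=\int\xi_b\,d\nu_\infty(b)$ and $\xi_{sb}=s\xi_b$ for all $s$ and a.e.\ $b$.
\end{enumerate}
The space $(X,\xi)$ is a \textbf{$\mu$-boundary} if almost every $\xi_b$ is a point mass. It is a \textbf{measure-preserving extension} of the Poisson boundary if there is an equivariant map $\phi\colon X\to\Pi$ with $\phi_*\xi=\nu_\infty$ along which the disintegration of $\xi$ is equivariant.

The following lemma is a form of the entropy criterion of \cite{KV} and \cite[Theorem 4.4]{FG}, and the proof uses the join of stationary spaces from \cite{FG}. We subtract before averaging over $G$, so that infinite entropy is allowed. Relative entropy serves a similar purpose in \cite{FT}.

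\begin{lem} \label{L:criterion}
The function $\Delta:=D_\Pi-D_X$ is non-negative, and
\begin{equation} \label{eq:Delta}
\sum_s\mu^{*n}(s)\Delta(s)=n\sum_s\mu(s)\Delta(s)\qquad\text{for all } n\geq1.
\end{equation}
If $\sum_s\mu(s)\Delta(s)=0$, then $(X,\xi)$ is a measure-preserving extension of the Poisson boundary, with disintegration $(\xi_b)_{b\in\Pi}$.
\end{lem}

\begin{proof}
Equip $X\times\Pi$ with the diagonal action and the measure $\eta=\int\xi_b\otimes\delta_b\,d\nu_\infty(b)$, whose marginals are $\xi$ and $\nu_\infty$. By (b), the density of $s^{-1}\eta$ with respect to $\eta$ is $\rho_\Pi(s,b)$. Put $R_s(x,b)=\rho_\Pi(s,b)/\rho_X(s,x)$. The first marginal of $s^{-1}\eta$ is $s^{-1}\xi$, so
\[
\int R_s\,d\eta=\int_X\rho_X(s,\cdot)^{-1}\,d(s^{-1}\xi)=1.
\]
Consequently,
\[
\Delta(s)=-\int\log R_s\,d\eta=\int(R_s-1-\log R_s)\,d\eta\geq0,
\]
with equality only if $R_s=1$ almost everywhere. Both $D_\Pi$ and $D_X$ satisfy \eqref{eq:additive}, hence so does $\Delta$. The induction in the proof of Lemma \ref{L:standard} now gives \eqref{eq:Delta}.

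Suppose that $\sum_s\mu(s)\Delta(s)=0$. By \eqref{eq:Delta} and non-degeneracy, $\Delta$ vanishes on $G$. Thus $\rho_\Pi(s,b)=\rho_X(s,x)$ for all $s$ and $\eta$-a.e.\ $(x,b)$. Let $\mathcal{A}$ be the $\sigma$-algebra on $\Pi$ generated by the functions $\rho_\Pi(s,\cdot)$. For bounded measurable $f$, the function $f-\mathbb{E}(f\mid\mathcal{A})$ is orthogonal to all of them, so it is zero by (a). Hence every bounded measurable function of $b$ agrees $\eta$-a.e.\ with a function of $x$. As $\Pi$ is standard, there is a measurable map $\phi\colon X\to\Pi$ with $b=\phi(x)$ for $\eta$-a.e.\ $(x,b)$.

It follows that $\phi_*\xi=\nu_\infty$, and $\phi$ is equivariant because $\eta$ is quasi-invariant. Finally, almost every $\xi_b$ is concentrated on $\phi^{-1}(b)$. So the equivariant family $(\xi_b)$ is the disintegration of $\xi$ along $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:amenable}]
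The first two implications are general facts, which we quote as in \cite{ALSW1}.

(i) $\Rightarrow$ (ii): The action on the Poisson boundary is amenable \cite{Zim}, and every extension of an amenable action is amenable \cite[Corollary C]{AEG}.

(ii) $\Rightarrow$ (iii): The Koopman representation of an amenable action is weakly contained in the regular representation \cite{AD}.

(iii) $\Rightarrow$ (i): Applying \eqref{eq:sandwich} to $\Pi$ and to $X$ gives $\Delta(s)\leq\log\big(\Xi_X(s)^2/\mu^{*n}(s)\big)$ on $\supp\mu^{*n}$. By \eqref{eq:Delta} and Proposition \ref{P:key},
\[
0\leq n\sum_s\mu(s)\Delta(s)\leq2\log C+2d\,\Lambda_n.
\]
Lemma \ref{L:lyapunov} forces $\sum_s\mu(s)\Delta(s)=0$, and Lemma \ref{L:criterion} applies.

Now let $\mu$ have finite entropy. Then (iii) $\Rightarrow$ (iv) is Theorem \ref{T:main}.

(iv) $\Rightarrow$ (i): Lemma \ref{L:standard} gives $n\,h_\mu(\Pi,\nu_\infty)\leq H(G,\mu^{*n})$ for all $n$, so that $h_\mu(\Pi,\nu_\infty)\leq h(G,\mu)=h_\mu(X,\xi)$. Hence $\sum_s\mu(s)\Delta(s)=0$, and Lemma \ref{L:criterion} applies again.
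\end{proof}

\begin{cor} \label{C:hyperbolic}
For $G$ and $\mu$ as in Theorem \ref{T:amenable}, a $\mu$-boundary whose Koopman representation is weakly contained in $\lambda_G$ is the Poisson boundary. In particular, let $G$ be a non-elementary hyperbolic group and $\mu$ a non-degenerate probability measure with finite logarithmic moment for the word length. Then the Gromov boundary $\partial G$, with the hitting measure, is the Poisson boundary of $(G,\mu)$.
\end{cor}

\begin{proof}
In the proof of (iii) $\Rightarrow$ (i), the fibre measures $\xi_b$ of $\phi$ are now point masses, so $\phi$ is an isomorphism. Hyperbolic groups have property RD for the word length \cite{dlH,Jol}. For every non-degenerate $\mu$, the walk converges to $\partial G$, and the hitting measure makes $\partial G$ a $\mu$-boundary \cite[Section 7]{Kai}. The action on $\partial G$ is amenable for every quasi-invariant measure \cite{Ada}, so (iii) holds.
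\end{proof}

\section{Convolution entropy} \label{sec:convolution}

Let $p>2$ and $\frac1p+\frac1q=1$. For a probability measure $\nu$ on $G$, let $\lambda_q(\nu)$ denote the operator $f\mapsto\nu*f$ on $\ell^q(G)$. The spectral radius of $\mu$ in the algebra of $q$-pseudofunctions is
\[
r_q(\mu)=\lim_{n\to\infty}\|\lambda_q(\mu^{*n})\|^{1/n}=\inf_{n\geq1}\|\lambda_q(\mu^{*n})\|^{1/n}.
\]

\begin{lem} \label{L:norm}
Suppose that $G$ has property RD with respect to $\fL$, and that $\nu$ has finite entropy and finite $\log(1+\fL)$-moment. Then
\[
\liminf_{p\to\infty}-p\log\|\lambda_q(\nu)\|\geq H(G,\nu)-2\sum_s\nu(s)\log\om(s)-2(1+C).
\]
\end{lem}

\begin{proof}
Put $\theta=2/p$, and let $a=\min\{1,\om\sqrt{\nu}\}$ on $\supp\nu$. Let $f\in\ell^q(G)$ and $g\in\ell^p(G)$ be non-negative unit vectors. Then $u=f^{q/2}$ and $v=g^{p/2}$ are unit vectors in $\ell^2(G)$, so $\varphi(s)=\la\lambda_G(s)u,v\ra$ takes values in $[0,1]$. By H\"older's inequality,
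\[
\sum_{y\in G}f(s^{-1}y)g(y)=\sum_{y\in G}\big(u(s^{-1}y)^2\big)^{1-\theta}\big(u(s^{-1}y)v(y)\big)^\theta\leq\varphi(s)^\theta.
\]
Since $z^\theta\leq1+\theta z$ for $z\geq0$, and since $0<a\leq1$, we have on $\supp\nu$
\[
\varphi^\theta=a^\theta\Big(\frac{\varphi}{a}\Big)^\theta\leq a^\theta+\theta\,\frac{\varphi}{a}\leq a^\theta+\theta\Big(1+\frac{\varphi}{\om\sqrt{\nu}}\Big).
\]
Average with respect to $\nu$, use \eqref{eq:test}, and take the supremum over $f$ and $g$. As $\lambda_q(\nu)$ has a non-negative kernel, this gives
\[
\|\lambda_q(\nu)\|\leq\sum_s\nu(s)a(s)^\theta+\theta(1+C).
\]
From $-\log z\geq1-z$ we deduce that
\[
-p\log\|\lambda_q(\nu)\|\geq2\sum_s\nu(s)\,\frac{1-a(s)^\theta}{\theta}-2(1+C).
\]
As $\theta\to0$, the non-negative quotients in this sum converge to $-\log a(s)$, which is at least $-\frac12\log\nu(s)-\log\om(s)$. Fatou's lemma completes the proof.
\end{proof}

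\begin{proof}[Proof of Theorem \ref{T:convolution}]
The upper bound is the general one from \cite{ALSW1}, in the form given in \cite{Yao}. For $\nu=\mu^{*n}$, Jensen's inequality gives $\sum_s\nu(s)^q\geq e^{-(q-1)H(G,\nu)}$, so
\[
\|\lambda_q(\nu)\|\geq\|\nu\|_q\geq e^{-H(G,\nu)/p}.
\]
Taking $n$-th roots and letting $n\to\infty$, we get $-p\log r_q(\mu)\leq h(G,\mu)$ for every $p$.

For the lower bound, $r_q(\mu)^n\leq\|\lambda_q(\mu^{*n})\|$ and Lemma \ref{L:norm} give
\[
\liminf_{p\to\infty}-p\log r_q(\mu)\geq\frac1n\Big(H(G,\mu^{*n})-2d\,\Lambda_n-2(1+C)\Big)
\]
for every $n$. By Lemma \ref{L:lyapunov}, the right-hand side tends to $h(G,\mu)$.
\end{proof}

\end{document}
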